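\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ph}{\pi_1^{hodge}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title[The Hodge theoretic fundamental group]
{The Hodge theoretic fundamental group and its regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The mixed Hodge structures that Morgan \cite{morgan} and Hain \cite{hain}
attached to the fundamental group of a smooth complex variety $X$ live on
its unipotent and relative unipotent completions. Arapura \cite{arapura}
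introduced a group $\ph(X,x)$ which sees the monodromy of all admissible
variations of mixed Hodge structure at once. His main theorem
\cite[3.8]{arapura} gives it an S-polarizable nonabelian mixed Hodge
structure, and recovers the pure variations from its reductive quotient.
This rests on a split exact sequence of Tannaka groups \cite[2.6]{arapura}.
His final theorem \cite[7.3]{arapura} says that $\ph(X,x)$ computes the
cohomology of $X$ when $X$ is a commutative algebraic group or, subject to a
conjecture on relative completions, an affine curve. This note gives short
proofs of all three results, in theorems \ref{thm:main}, \ref{thm:exact} and
\ref{thm:Kpi1}. No conjecture is assumed. The method also applies to Artin
neighbourhoods, a case left open at the end of \cite{arapura}.

D'Addezio and Esnault found a gap in the original proof of the exact
sequence, and hence of the main theorem \cite[4.8]{de}. They proved exactness
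for variations \cite[4.7]{de}, as did Andr\'e for variations with a lattice
\cite[C.11]{andre2}; see also \cite{andre1}. Both proofs in \cite{de} show
that the monodromy group is observable in the sense of \cite{bhm}, and then
apply Tannakian criteria for normality and exactness. The same paper shows
that local systems which are subquotients of variations are closed under
extension \cite[4.4]{de}, and this is what the case of curves requires.
Jacobsen \cite{jacobsen} reproved these results and settled the conjecture.
He uses a general criterion, obtained by reducing to unipotent groups and
building their regular representations as towers of universal extensions.

Here is the idea of the present proof. Let $K$ be the kernel of the map from
the Tannaka group of variations on $X$ to that of a point. The base point
makes $R=\OO(K)$ into a direct limit of variations. This structure on $R$
appears in \cite{jacobsen}, and its unipotent prototype in \cite{hz}. Our
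observation is that there is no need to build $R$. It is enough to know that a
translation invariant space of functions, all vanishing at the identity, is
zero. Applied inside the ideal of the monodromy group, this gives the exact
sequence. Applied to $W_{-1}R$, it gives the bound on weights. The
cohomological theorem reduces to the acyclicity of $R$. Observability,
normality criteria, Mal\v{c}ev completions and the Hain--Zucker theorem all
drop out. The Hodge theory that remains is also used in \cite{de,jacobsen}:
the theorem of the fixed part, the semisimplicity theorem and, in the last two
sections only, Saito's direct images. Unlike the criteria of \cite{de}, the
argument needs the splitting supplied by the base point.

One correction is unavoidable. The exact sequence is asserted in
\cite{arapura} for every theory of enriched local systems, and in that
generality it is false (example~\ref{ex:false}). We prove it under the extra
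axiom suggested in \cite[4.8]{de}. This axiom holds for variations, and it is
necessary for exactness.

\section{Review of Tannakian categories}

All group schemes are affine over $\Q$. A neutral Tannakian category with a
fibre functor is equivalent to the category of finite dimensional
representations of such a group, its Tannaka dual \cite{dm}. By a
\emph{module} over a group scheme we mean a union of finite dimensional
representations.

Let $K$ be a group scheme. Let it act on $R=\OO(K)$ by $(kf)(g)=f(gk)$, and
let $\epsilon:R\to\Q$ be evaluation at the identity. For a $K$-module $V$, the
matrix coefficients give a map
$$c:V^*\otimes V\to R,\qquad c(\lambda\otimes v)(g)=\lambda(gv).$$
We use three standard facts; see \cite[I 3.7, 3.9]{jantzen} and
\cite[\S 2]{dm}.
\begin{enumerate}
\item[(R1)] The map $u\mapsto\epsilon\circ u$ is a bijection
$\Hom_K(V,R)\to V^*$, with inverse $\lambda\mapsto c(\lambda\otimes-)$.
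In particular, $R$ is injective.
\item[(R2)] The $K$-module $V\otimes R$, which contains $V$, is a direct sum
of copies of $R$.
\item[(R3)] A module is semisimple if and only if $K$ acts on it through the
maximal pro-reductive quotient $K^{red}$ (which need not be connected). The
subring $\OO(K^{red})$ is the sum of the simple submodules of $R$.
\end{enumerate}

\begin{lemma}\label{lemma:zero}
A $K$-submodule of $R$ on which $\epsilon$ vanishes is zero.
\end{lemma}

\begin{proof}
Under (R1), its inclusion into $R$ corresponds to $\lambda=0$.
\end{proof}

Now suppose that $\Pi=M\ltimes K$. Identifying $K$ with $M\backslash\Pi$ makes
$R$ a $\Pi$-module. The action of $K$ is the one above, and $M$ acts by
conjugation: $(mf)(g)=f(m^{-1}gm)$. This formula shows that $\epsilon$ is
$M$-invariant, and that $c$ is $M$-equivariant when $V$ is a finite
dimensional $\Pi$-module.

\section{Enriched local systems}

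Varieties are smooth, connected and defined over $\C$, and $p:X\to pt$ denotes
the projection. A \emph{theory of enriched local systems}
\cite[\S 2]{arapura} consists of
\begin{enumerate}
\item[(E1)] a neutral Tannakian category $E(X)$ over $\Q$ for each variety;
\item[(E2)] exact tensor functors $f^*$, compatible with composition;
\item[(E3)] faithful exact tensor functors from $E(X)$ to the category
$Loc(X)$ of $\Q$-local systems, compatible with the $f^*$;
\item[(E4)] a $\delta$-functor $h^i:E(X)\to E(pt)$ lifting $H^i(X,-)$, and
morphisms $p^*h^0(V)\to V$ lifting the inclusion of the invariant part.
\end{enumerate}
The extra axiom of \cite{de} is
\begin{enumerate}
\item[(E5)] simple objects of $E(X)$ have semisimple monodromy.
\end{enumerate}

The main example is the category $MHS(X)$ of admissible, graded polarizable
variations of rational mixed Hodge structure \cite{kashiwara,sz}. Of (E4) we
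need only the part in degree zero. This is the theorem of the fixed part: the
monodromy invariants of an admissible variation form a constant subvariation
(\cite[4.19]{sz}, \cite{saito}). A simple object of $MHS(X)$ is pure, since
$W$ is a filtration by subobjects. So (E5) follows from the semisimplicity
theorem: a polarizable pure variation on a smooth variety has semisimple
monodromy (\cite[4.2.6]{deligne1}, and \cite[1.11--1.13]{deligne2} when no
lattice is given).

Fix $x\in X$ and put $\Gamma=\pi_1(X,x)$. Let $\Pi$ be the Tannaka dual of
$E(X)$ at $x$, and let $M$ be that of $E(pt)$. We identify an object $V$ of
$E(X)$ with the $\Pi$-module $V_x$. The functor $p^*$ gives a homomorphism
$\Pi\to M$, and restriction to $x$ gives a section. Thus
$$\Pi=M\ltimes K,\qquad K=\ker[\Pi\to M],$$
functorially in $(X,x)$, and $R=\OO(K)$ is a $\Pi$-module. Monodromy gives a
homomorphism $\rho:\Gamma\to\Pi(\Q)$. It lands in $K$, because objects pulled
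back from a point have trivial monodromy. The group $\pi_1^E(X,x)$ is the
inverse limit of the Zariski closures of the monodromy groups of the objects
of $E(X)$. In other words, it is the Zariski closure of $\rho(\Gamma)$ in $K$.

\begin{lemma}\label{lemma:simple}
Assume (E5). Every simple $\Gamma$-submodule $S\subseteq R$ is the image of a
$K$-linear map $P\to R$, where $P$ is a simple object of $E(X)$.
\end{lemma}

\begin{proof}
The module $S$ lies in a finite dimensional $\Pi$-submodule $V$ of $R$. By the
Jordan--H\"older theorem, it is a $\Gamma$-subquotient of some simple
$\Pi$-subquotient $P$ of $V$. By (E5) it is a $\Gamma$-quotient of $P$. The
composite $P\to S\subseteq V$ is a $\Gamma$-invariant element of
$P^*\otimes V$. By (E4) it comes from $p^*h^0(P^*\otimes V)$, on which $K$ acts
trivially. So it is $K$-linear.
\end{proof}

\begin{thm}\label{thm:exact}
The sequence
$$1\to\pi_1^E(X,x)\to\Pi\rightleftarrows M\to1$$
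is split exact if and only if $E(X)$ satisfies (E5). In that case
$\Pi=M\ltimes\pi_1^E(X,x)$ canonically.
\end{thm}

\begin{proof}
Assume (E5). We must show that the ideal $J\subset R$ of functions vanishing
on $\rho(\Gamma)$ is zero. It is a union of finite dimensional
$\Gamma$-modules. If it is not zero, it contains a simple $\Gamma$-module $S$.
By lemma~\ref{lemma:simple}, $S$ is a $K$-submodule. But $\epsilon(S)=0$
because $1\in\rho(\Gamma)$, and this contradicts lemma~\ref{lemma:zero}.

The converse is Clifford's theorem, as in \cite[A.12]{de}: a simple
$\Pi$-module is semisimple over the normal subgroup $K$, and hence over any
Zariski dense subgroup of $K$.
\end{proof}

The following example, which is not used later, shows that (E5) does not
follow from the other axioms.

\begin{ex}\label{ex:false}
Let $Y$ be a projective curve of genus $3$ with no nontrivial automorphisms.
By Hurwitz's formula, any morphism $Y\to Y$ is constant or the identity. Since
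$\pi_1(Y)$ maps onto a free group of rank two, there is a local system $L$ on
$Y$ whose monodromy group is generated by
$\left(\begin{smallmatrix}2&0\\0&1/2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
This group is Zariski dense in the upper triangular subgroup $B\subset SL_2$.

Let $E(X)$ be the smallest strictly full subcategory of $Loc(X)$ which contains
$\Q$ and all pullbacks of $L$ along morphisms $X\to Y$, and is closed under
sums, tensor products, duals, kernels and cokernels. Then (E1)--(E4) hold with
$h^i=H^i$, and $M=1$. A $B$-fixed vector in an $SL_2$-module is fixed by
$SL_2$, so the representations of $SL_2$ form a full subcategory of $Loc(Y)$.
It is closed under the listed operations and generated by $L$, so it equals
$E(Y)$. Hence $K=SL_2$, whereas $\pi_1^E(Y)=B$.
\end{ex}

\section{Nonabelian Hodge structures}

From now on $E=MHS$. We write $MT$ for $M$, and $G=\ph(X,x)$ for
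$\pi_1^E(X,x)$. By theorem~\ref{thm:exact},
$$G=K,\qquad \Pi=MT\ltimes G,\qquad R=\OO(G).$$
Since $\Gamma$ is dense, submodules and homomorphisms of $G$-modules are the
same for $G$ as for $\Gamma$. Let $HS(X)\subset MHS(X)$ consist of the direct
sums of pure variations. The Tannaka dual of the semisimple category $HS(pt)$
is a pro-reductive quotient $PMT$ of $MT$. The Weil operators, acting by
$i^{p-q}$ in type $(p,q)$, define an element $C\in PMT(\RR)$.

We recall the definitions of \cite[\S 3]{arapura}.
\begin{enumerate}
\item[(NH1)] A \emph{nonabelian mixed Hodge structure} on a group scheme $H$ is
an action of $MT$ on it. It is \emph{pure} if the action factors through $PMT$.
\item[(NH2)] It has \emph{nonpositive weights} if $W_{-1}\OO(H)=0$. Translations
then preserve $W$, and $H^{pure}$ denotes the image of $H$ in
$Aut(Gr^W\OO(H))$.
\item[(NH3)] It is \emph{S-polarizable} if, in addition, $C$ is a Cartan
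involution of $H^{pure}$. This means that $C$ induces an involution on each of
a cofinal system of algebraic quotients $H'$, and that the fixed points of
$g\mapsto C(\bar g)$ form a compact group meeting every component of $H'(\C)$.
\end{enumerate}
In (NH2) one may use left or right translations, since inversion exchanges
them. A \emph{Hodge representation} of a pure structure $H$ is a finite
dimensional representation of $PMT\ltimes H$. (This is the meaning used in the
proof of \cite[3.8]{arapura}. The case $X=pt$ shows that one cannot take $MT$
here.)

\begin{thm}\label{thm:main}
For every smooth pointed variety $(X,x)$, the action of $MT$ on $G=\ph(X,x)$ is
an S-polarizable nonabelian mixed Hodge structure. Moreover
$G^{pure}=G^{red}$, and the Hodge representations of $G^{red}$ form a category
equivalent to $HS(X)$.
\end{thm}

\begin{proof}
\emph{Weights.} The $\Pi$-module $R$ is a direct limit of variations, and its
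fibre at $x$ is $\OO(G)$ with the given action of $MT$. So every $W_kR$ is a
$G$-submodule. The map $\epsilon:R\to\Q(0)$ is $MT$-linear, so it kills
$W_{-1}R$. By lemma~\ref{lemma:zero}, $W_{-1}R=0$.

\emph{The pure quotient.} By the semisimplicity theorem, $Gr^WR$ is a
semisimple $G$-module. In particular, so is its summand $W_0R$. Conversely, by
lemma~\ref{lemma:simple} and (R1), a simple submodule of $R$ lies in
$c(P_x^*\otimes P_x)$ for some pure variation $P$. This space lies in $W_0R$,
because $c$ is $MT$-linear and $P_x^*\otimes P_x$ has weight $0$. Therefore, by
(R3),
$$\OO(G^{red})=W_0R=\sum_{P\in HS(X)}c(P_x^*\otimes P_x).$$
So $G$ acts on $Gr^WR$ through a faithful action of $G^{red}$, that is,
$G^{pure}=G^{red}$. We also see that $MT$ acts on $G^{red}$ through $PMT$, and
that the images $G_P\subseteq GL(P_x)$ of $G$, for $P\in HS(X)$, are cofinal
among the algebraic quotients of $G^{red}$.

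\emph{The involution.} This step is the classical computation with a
polarization, cf.\ \cite[3.4]{arapura}. The element $C$ acts on $G_P$ as
conjugation by the Weil operator of $P_x$. This is an involution, since $C^2$
is $\pm1$ on each pure summand and so commutes with $G_P$. Let $Q$ be a sum of
polarizations of the summands. It is flat, hence $G_P$-invariant, and
$\langle u,v\rangle=Q(u,C\bar v)$ is a positive definite Hermitian form. For
$g\in G_P(\C)$ and $\sigma(g)=C\bar gC^{-1}$,
$$\langle gu,\sigma(g)v\rangle=Q(gu,C^2gC^{-1}\bar v)=Q(gu,gC\bar v)
=\langle u,v\rangle.$$
Thus $\sigma(g)=(g^*)^{-1}$. The fixed points of $\sigma$ are therefore the
unitary elements of $G_P(\C)$, and these form a compact group. For any
$g\in G_P(\C)$, the positive operator $a=g^*g$ lies in $G_P(\C)$. So does $a^t$
for all real $t$: a polynomial equation of $G_P$, evaluated at $a^t$, is a
linear combination of real exponentials in $t$ that vanishes on $\Z$, and hence
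identically. The path $ga^{-t}$, $0\le t\le\frac12$, joins $g$ to a unitary
element. This proves (NH3).

\emph{Representations.} The group $PMT\ltimes G^{red}$ is a quotient of $\Pi$,
so its finite dimensional representations form a full subcategory of $MHS(X)$
closed under subobjects. We have seen that it contains $HS(X)$. The group is
pro-reductive, so each of its representations is a direct sum of simple
objects of $MHS(X)$, and these are pure.
\end{proof}

\section{Cohomology}

Through $\rho$, a $G$-module $V$ gives a local system on $X$, possibly of
infinite rank. The groups $H^i(X,V)$ form a $\delta$-functor with
$H^0(X,V)=V^G$. They commute with direct sums and direct limits, since $X$ has
the homotopy type of a finite complex. The derived functors $H^i(G,V)$ of $V^G$
form a universal $\delta$-functor, so there are canonical maps
\begin{equation}\label{eq:comp}
H^i(G,V)\to H^i(X,V).\tag{*}
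\end{equation}
In \cite[\S 6]{arapura} the derived functors are taken on $\Pi$-modules. This
gives the same groups and maps, because $\OO(\Pi)=\OO(MT)\otimes R$ is injective
over $G$.

\begin{lemma}\label{lemma:acyclic}
If $H^i(X,R)=0$ for all $i>0$, then \eqref{eq:comp} is an isomorphism for all
$i$ and $V$.
\end{lemma}

\begin{proof}
By (R2), the $\delta$-functor $H^*(X,-)$ is effaceable on $G$-modules. So it too
is universal \cite[2.2.1]{groth}.
\end{proof}

We need the following parts of the theory by which the Hodge structure on
$H^i(X,V)$ is defined (\cite{saito1}, \cite[0.1, 3.27, \S 4]{saito}).
\begin{enumerate}
\item[(S1)] The bounded derived category $D(X)$ of mixed Hodge modules has a
triangulated functor to the derived category of sheaves of $\Q$-vector spaces.
The adjoint pairs $(f^{-1},Rf_*)$ lift to adjoint pairs $(f^*,f_*)$, and $D(pt)$
is the bounded derived category of $MHS(pt)$.
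\item[(S2)] $MHS(X)$ is the full subcategory of objects of $D(X)$ whose
underlying complex is a local system in degree $0$. If an object of $D(X)$ has
locally constant cohomology sheaves, then these underlie objects of $MHS(X)$.
\end{enumerate}
The variation $U$ in the next proof is a based form of the universal extension
of \cite[\S 4]{de}. The use of such an extension to kill $H^1$ goes back at
least to Beilinson \cite{beilinson}.

\begin{prop}\label{prop:H1}
$H^1(X,R)=0$ for every smooth variety $X$.
\end{prop}

\begin{proof}
Let $V\subset R$ be a finite dimensional $\Pi$-submodule. It suffices to show
that $H^1(X,V)\to H^1(X,R)$ is zero. Complete restriction to $x$ to a triangle
$$N\to p_*V\to V_x\to N[1]$$
in $D(pt)$. Since $H^0(X,V)\to V_x$ is injective, $N$ has no cohomology in
degrees $\le0$. Also $Z=H^1(N)$ maps onto $H^1(X,V)$. Thus the morphism
$$\beta:Z[-1]=\tau_{\le1}N\to p_*V$$
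is surjective on $H^1$. Complete its adjoint $\beta'$ to a triangle
$$p^*Z[-1]\xrightarrow{\ \beta'\ }V\xrightarrow{\ j\ }U\to p^*Z.$$
The complex underlying $U$ is an extension of a constant local system by $V$.
So $j$ is an injection in $MHS(X)$, by (S2). From $j\circ\beta'=0$ we get
$p_*(j)\circ\beta=0$, and hence $j$ induces zero on $H^1(X,V)$. As $R$ is an
injective $G$-module, the inclusion $V\subset R$ factors through $j$.
\end{proof}

\section{Hodge theoretic $K(\pi,1)$'s}

Following \cite{arapura}, call $X$ a \emph{Hodge theoretic $K(\pi,1)$} if
\eqref{eq:comp} is an isomorphism for all $i$ and all $V\in MHS(X)$.

\begin{thm}\label{thm:Kpi1}
Smooth affine curves and connected commutative algebraic groups, affine or not,
are Hodge theoretic $K(\pi,1)$'s.
\end{thm}

\begin{proof}
We check the hypothesis of lemma~\ref{lemma:acyclic}. An affine curve has the
homotopy type of a graph, so proposition~\ref{prop:H1} settles this case.

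Let $X$ be a connected commutative group. The exponential map is its universal
cover, so $\Gamma\cong\Z^n$ and $H^i(X,R)=H^i(\Gamma,R)$. By density, $R$ is an
algebra of functions on $\Z^n$. It contains the coordinates $t_1,\dots,t_n$.
Indeed $t_k:\Gamma\to\Q\subset R$ is a cocycle, so by
proposition~\ref{prop:H1} there is $f\in R$ with $t_k(\gamma)=\gamma f-f$ for
all $\gamma$. Evaluating at $0$ gives $t_k=f-f(0)$.

Since $\Gamma$ is abelian and acts locally finitely, $R=\bigoplus R_\m$, where
$\m$ runs over the maximal ideals of $\Q[\Gamma]$ and $R_\m$ consists of the
elements killed by a power of $\m$. If $\m$ is not the augmentation ideal, then
some $\gamma-1$ is invertible on $R_\m$. It acts by zero on cohomology, so
$H^*(\Gamma,R_\m)=0$. If $\m$ is the augmentation ideal, then the functions
killed by a power of $\m$ are the polynomials, so $R_\m=\Q[t_1,\dots,t_n]$. The
cohomology of this module is computed by the $n$th tensor power of the complex
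$$\Q[t]\to\Q[t],\qquad f(t)\mapsto f(t+1)-f(t).$$
This map is onto, so there is no cohomology in positive degrees.
\end{proof}

We end with the case that Arapura expected to hold. An \emph{elementary
fibration} $f:X\to Y$ is obtained from a smooth projective family of connected
curves over $Y$ by removing a nonempty divisor that is finite and \'etale over
$Y$. Topologically, it is a fibre bundle whose fibres are affine curves. An
\emph{Artin neighbourhood} is a variety that maps to a point by a sequence of
elementary fibrations. Induction along such a sequence is the method of
\cite[XI]{sga4} and \cite{beilinson}.

\begin{prop}
An Artin neighbourhood is a Hodge theoretic $K(\pi,1)$.
\end{prop}

\begin{proof}
Let $f:X\to Y$ be an elementary fibration, and use subscripts to distinguish
the objects attached to $(X,x)$ and $(Y,f(x))$. By induction and
lemma~\ref{lemma:acyclic}, it suffices to show that if $R_Y$ has no higher
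cohomology, then neither has $R_X$.

Let $A^q$ be the $q$th higher direct image of the local system $R_X$. It
vanishes for $q\ge2$. By (S2) it is a direct limit of local systems underlying
variations, so it is a $G_Y$-module. For every $G_Y$-module $L$, adjunction and
(R1) give natural bijections
$$\Hom_{G_Y}(L,A^0)=\Hom_{G_X}(f^*L,R_X)=L^*=\Hom_{G_Y}(L,R_Y).$$
Hence $A^0\cong R_Y$. For finite dimensional $L$, the Leray spectral sequence
gives an exact sequence
$$H^1(X,f^*L^*\otimes R_X)\to\Hom_{G_Y}(L,A^1)\to H^2(Y,L^*\otimes R_Y).$$
In view of (R2), the left term vanishes by proposition~\ref{prop:H1}, and the
right term by hypothesis. Since $A^1$ is the union of its finite dimensional
submodules, $A^1=0$. Therefore $H^i(X,R_X)=H^i(Y,R_Y)=0$ for $i>0$.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[An1]{andre1} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge
structures and the theorem of the fixed part}, Compositio Math. 82 (1992)

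\bibitem[An2]{andre2} Y. Andr\'e, \emph{Normality criteria, and monodromy of
variations of mixed Hodge structures}, appendix C to B. Kahn, \emph{Albanese
kernels and Griffiths groups}, Tunis. J. Math. 3 (2021)

\bibitem[Ar]{arapura} D. Arapura, \emph{The Hodge theoretic fundamental group
and its cohomology}, The geometry of algebraic cycles, Clay Math. Proc. 9
(2010), 3--22; arXiv:0902.4252

\bibitem[B]{beilinson} A. Beilinson, \emph{On the derived category of perverse
sheaves}, in LNM 1289, Springer-Verlag (1987)

\bibitem[BHM]{bhm} A. Bia{\l}ynicki-Birula, G. Hochschild, G. Mostow,
\emph{Extensions of representations of algebraic linear groups}, Amer. J. Math.
85 (1963)

\bibitem[DE]{de} M. D'Addezio, H. Esnault, \emph{On the universal extensions in
Tannakian categories}, Int. Math. Res. Not. (2022); arXiv:2009.14170

\bibitem[D1]{deligne1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
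IH\'ES 40 (1971)

\bibitem[D2]{deligne2} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la
monodromie}, Discrete groups in geometry and analysis, Progr. Math. 67,
Birkh\"auser (1987)

\bibitem[DM]{dm} P. Deligne, J. Milne, \emph{Tannakian categories}, in LNM 900,
Springer-Verlag (1982)

\bibitem[G]{groth} A. Grothendieck, \emph{Sur quelques points d'alg\`ebre
homologique}, T\^ohoku Math. J. 9 (1957)

\bibitem[H]{hain} R. Hain, \emph{The Hodge de Rham theory of relative Malcev
completion}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998)

\bibitem[HZ]{hz} R. Hain, S. Zucker, \emph{Unipotent variations of mixed Hodge
structure}, Invent. Math. 88 (1987)

\bibitem[Jac]{jacobsen} E. Jacobsen, \emph{Malcev completions, Hodge theory, and
motives}, arXiv:2205.13073

\bibitem[Jan]{jantzen} J. Jantzen, \emph{Representations of algebraic groups},
2nd ed., AMS (2003)

\bibitem[K]{kashiwara} M. Kashiwara, \emph{A study of variation of mixed Hodge
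structure}, Publ. RIMS 22 (1986)

\bibitem[M]{morgan} J. Morgan, \emph{The algebraic topology of smooth algebraic
varieties}, Publ. Math. IH\'ES 48 (1978)

\bibitem[Sa1]{saito1} M. Saito, \emph{Mixed Hodge modules and admissible
variations}, C. R. Acad. Sci. Paris 309 (1989)

\bibitem[Sa2]{saito} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990)

\bibitem[SGA4]{sga4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie
des topos et cohomologie \'etale des sch\'emas}, tome 3, LNM 305,
Springer-Verlag (1973)

\bibitem[SZ]{sz} J. Steenbrink, S. Zucker, \emph{Variation of mixed Hodge
structure I}, Invent. Math. 80 (1985)

\end{thebibliography}
\end{document}
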